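# Meixner matrix ensembles from tensor products of Lie algebra representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meixner ensembles are the rotation invariant random Hermitian matrices with the quadratic regression property of Laha and Lukacs. Bryc and Letac solved the differential equations for their Laplace transforms for $2\times2$ matrices. We solve them for real, complex and quaternionic matrices of every size $n$, by identifying the solution space with the top Clebsch–Gordan component of an $n$-fold tensor product of representations of $\mathfrak{gl}(2)$. The ensembles of binomial, Poisson, negative binomial, Gaussian and hyperbolic type are determined completely. For $n\ge3$ every ensemble of hyperbolic type is a random multiple of the identity. For the gamma type we obtain an $n$-parameter family of ensembles and a lower bound for the shape parameter. As applications, all infinitely divisible Meixner ensembles are found, and three types of free Meixner laws are shown to have no Meixner matrix model.

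## 1. Introduction

The binomial, Poisson, negative binomial, Gaussian, gamma and hyperbolic laws are the orthogonality measures for Meixner's polynomials [19]. Laha and Lukacs [14] characterised them by a quadratic regression property, and Bożejko and Bryc [5] did the same for the free Meixner laws of [1]. Anshelevich asked for the corresponding laws on matrices, see [6]. These are the laws of rotation invariant random Hermitian $n\times n$ matrices $X$ such that
$$
\mathbb E\bigl[(X-Y)^2\mid X+Y\bigr]=A(X+Y)^2+B(X+Y)+CI \tag{1.1}
$$
for an independent copy $Y$ and real constants $A,B,C$. Such an $X$ is called a Meixner ensemble.

Bryc and Letac [6] constructed Meixner ensembles of every size as sums of random projections, and turned (1.1) into a system of differential equations for the Laplace transform. They solved the system for $n=2$ and found six types, as in the scalar case. For $n\ge3$ it has remained open to solve the system and to decide which types occur. Condition (1.1) involves only a small part of the conditional covariance. It is therefore not covered by results on quadratic variance functions, such as [7], or by the characterisation of Wishart laws in [16].

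We describe the solutions in the Lie algebra language of Koelink and Van der Jeugt [13], who build on Granovskii and Zhedanov [12]. They attach the Meixner, Meixner–Pollaczek and Laguerre polynomials to the three kinds of elements of $\mathfrak{su}(1,1)$, and compare tensor products of eigenvectors of such an element with the Clebsch–Gordan decomposition. We make a similar comparison for the two-dimensional representation of $\mathfrak{gl}(2)$, realised on the solutions of the scalar regression equation. In §3 we show that averaging over rotations maps the top component of the $n$-fold tensor product bijectively onto the solutions of the matrix equation. Tensor products of eigenvectors become orbital integrals over projections. This solves the system for all $n$.

It then has to be decided which solutions come from probability measures. There are three cases, according to the eigenvalues of the Lie algebra element. In §4 we prove that real eigenvalues give only the sums of projections of [6]. In §5 we prove that imaginary eigenvalues give only random multiples of the identity, apart from one family of $2\times2$ matrices. Thus one of the six types disappears for $n\ge3$. In §6 we treat a double eigenvalue. Here the Casimir operator of the tensor product yields polynomials with only real zeros, and these give gamma ensembles of every degree up to $n$. The main result is Theorem 7.1, which we apply to infinite divisibility and to large matrices.

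One point is not settled. For the gamma type we find the form of every Laplace transform, together with a necessary condition and a sufficient condition on the parameters. We do not find the exact range of these parameters, see Remark 6.5.

## 2. Laplace transforms and quadratic regression

Let $\mathbb F$ be $\mathbb R$, $\mathbb C$ or $\mathbb H$, and let $\beta=1,2,4$ be its real dimension. Let $V$ be the space of Hermitian $n\times n$ matrices over $\mathbb F$, $n\ge2$, with $\langle x,y\rangle=\operatorname{Re}\operatorname{tr}xy$. The unitary group $K$ of $\mathbb F^n$ acts on $V$ by conjugation. We identify the diagonal matrices with $\mathbb R^n$ and write $E_{jj}$ for the diagonal matrix units. The symbol $i$ always refers to the complexification $V+iV$.

An *ensemble* is a non-constant, square integrable random element $X$ of $V$ with $K$-invariant law. It is *scalar* if it is almost surely a multiple of $I$. We put $L(\theta)=\mathbb Ee^{\langle\theta,X\rangle}$ and $\kappa=\log L$. The interior of the convex set $\{L<\infty\}$ is denoted by $\Theta$, and $\mathbb E_\theta$ is the expectation for the law tilted by $e^{\langle\theta,X\rangle}$.

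We use three standard facts on Laplace transforms of positive measures, see [3], [17], [23].

- The transform is holomorphic on $\Theta+iV$, and its values on an open set determine the measure. The uniqueness also holds for signed measures.
- On a line, a finite endpoint of the interval of convergence is a singular point (Landau's theorem).
- A finite positive pointwise limit of Laplace transforms on an open set is a Laplace transform (the continuity theorem).

**Lemma 2.1.** *Let $f$ be entire on $V+iV$ and real on $V$, with $f(0)=1$. Suppose that $L=f^{-1/a}$ near $0$ for a real $a\ne0$. Then $\Theta$ consists of the $\theta$ for which $f>0$ on the segment $[0,\theta]$, and $L=f^{-1/a}$ on $\Theta$. If $a<0$, then $\Theta=V$. If $a>0$, then $f$ vanishes on $\partial\Theta$ and has no zeros in $\Theta+iV$.*

*Proof.* On a ray $t\theta$, $t\ge0$, let $t_1$ be the end of the interval of convergence and $t_2$ the first zero of $f$. Both may be infinite. By analyticity $L=f^{-1/a}$ for $t<\min(t_1,t_2)$. Landau's theorem excludes $t_1<t_2$. If $t_2<\infty$, then $L(t\theta)$ tends to $0$ for $a<0$ and to $\infty$ for $a>0$ as $t\uparrow t_2$. The first contradicts Jensen's inequality, and the second gives $t_1=t_2$. This proves the statements about real $\theta$.

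The identity $af\,dL+L\,df=0$ extends to $\Theta+iV$. Hence $|L|=|f|^{-1/a}$ on the connected dense subset where $fL\ne0$. For $a>0$ a zero of $f$ would make $L$ locally unbounded. ∎

For an orthonormal basis $(e_\alpha)$ of $V$ define the matrix-valued operators
$$
\partial=\sum_\alpha e_\alpha\partial_\alpha,\qquad \partial^2=\sum_{\alpha,\alpha'}e_\alpha e_{\alpha'}\partial_\alpha\partial_{\alpha'} .
$$
They multiply $e^{\langle\theta,x\rangle}$ by $x$ and $x^2$. On $\Theta$ we have
$$
\partial\kappa(\theta)=\mathbb E_\theta X=:M(\theta),\qquad \partial^2\kappa(\theta)=\mathbb E_\theta\bigl(X-M(\theta)\bigr)^2 . \tag{2.1}
$$

Let $f$ be smooth and $K$-invariant, let $\theta$ be diagonal with distinct entries, and let $\xi$ have zero diagonal. Write $\partial_j$ for the derivative along $E_{jj}$. Second order perturbation of the eigenvalues gives
$$
f(\theta+\xi)=f(\theta)+\sum_{j<k}\frac{\partial_jf-\partial_kf}{\theta_j-\theta_k}\,|\xi_{jk}|^2+O(|\xi|^3), \tag{2.2}
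$$
and consequently
$$
(\partial^2f)_{jj}=\partial_j^2f+\frac\beta2\sum_{k\ne j}\frac{\partial_jf-\partial_kf}{\theta_j-\theta_k}. \tag{2.3}
$$

The system of Bryc and Letac is
$$
\partial^2\kappa=v(\partial\kappa),\qquad v(m)=am^2+bm+c. \tag{2.4}
$$
For $a\ne0$ the chain rule shows that it is equivalent to the linear system
$$
\chi(\partial)f=0,\qquad f=e^{-a\kappa},\qquad \chi(\lambda)=\lambda^2-b\lambda+ac. \tag{2.5}
$$
The next result is essentially in [6]. We include a proof that uses second moments only.

**Proposition 2.2.** *For a Meixner ensemble, $0\in\Theta$ and (2.4) holds with real $a,b,c$. Conversely, an ensemble with $0\in\Theta$ that satisfies (2.4) with $a\ne-2$ is a Meixner ensemble.*

*Proof.* Near $0$ in $iV$ the function $\kappa$ is defined and of class $C^2$. Multiplying (1.1) by $e^{\langle\theta,X+Y\rangle}$ and taking expectations gives
$$
2(1-A)\,\partial^2\kappa=4A(\partial\kappa)^2+2B\,\partial\kappa+CI .
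$$
By invariance $\mathbb EX=m_0I$. Hence $\partial\kappa(iy)=m_0I+i\Sigma y+o(|y|)$, where $\Sigma\ne0$ is the covariance operator.

If $A=1$, then $(\partial\kappa-m_0)(\partial\kappa-m_1)=0$ for some real $m_1$. The terms of lowest order give $\Sigma y=0$ or $(\Sigma y)^2=0$ for all $y$. Since $\Sigma y$ is Hermitian, this forces $\Sigma=0$. So $A\ne1$, and (2.4) holds near $0$ in $iV$ with $a=2A/(1-A)$.

The trace of (2.5), or of (2.4) if $a=0$, is a linear elliptic equation with constant coefficients. The characteristic function is therefore analytic at the origin, which implies $0\in\Theta$.

For the converse take $A=a/(a+2)$, multiply (2.4) by $L^2$, and continue analytically to $iV$. Uniqueness of Fourier transforms gives (1.1). ∎

By (2.1) we have $v(m_0)>0$. An affine change $X\mapsto\alpha X+\gamma I$ replaces $v(m)$ by $\alpha^2v((m-\gamma)/\alpha)$. So we may assume one of the following normal forms, where $N,p>0$, and where $m_0>0$ in the first three and in the gamma type.

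| type | $v(m)$ | linear system |
|---|---|---|
| binomial | $m-m^2/N$ | $\partial^2f=\partial f$, $L=f^N$ |
| Poisson | $m$ | $\partial^2\kappa=\partial\kappa$ |
| negative binomial | $m+m^2/p$ | $\partial^2f=\partial f$, $L=f^{-p}$ |
| hyperbolic | $p+m^2/p$ | $\partial^2f=-fI$, $L=f^{-p}$ |
| Gaussian | $1$ | $\partial^2\bigl(\kappa-\frac12(\operatorname{tr}\theta)^2\bigr)=0$ |
| gamma | $m^2/p$ | $\partial^2f=0$, $L=f^{-p}$ |

## 3. Tensor products and invariant solutions

### 3.1. Clebsch–Gordan decomposition and orbital integrals

Fix a monic quadratic polynomial $\chi$. Let $\mathcal S_\chi$ be the space of $K$-invariant analytic germs $f$ at $0$ with $\chi(\partial)f=0$.

The solutions of $\chi(d/dt)u=0$ form a two-dimensional complex space $U$, and $Z=d/dt$ is an element of $\mathfrak{gl}(U)$. We realise $U^{\otimes n}$ as a space of functions of $z_1,\dots,z_n$. Then $Z$ acts by
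$$
\Delta(Z)=Z_1+\dots+Z_n,\qquad Z_j=\partial/\partial z_j .
$$
Let $\sigma_{jk}$ interchange $z_j$ and $z_k$. Up to a factor and an additive constant, the Casimir operator is
$$
\Omega=\sum_{j<k}(1-\sigma_{jk}).
$$
Its kernel is the top Clebsch–Gordan component $S^nU$, of dimension $n+1$. Its image is the sum of the other components.

Using the normalised Haar measure of $K$, define
$$
(\Lambda u)(\theta)=\int_Ku\bigl((g\theta g^*)_{11},\dots,(g\theta g^*)_{nn}\bigr)\,dg,\qquad u\in U^{\otimes n}.
$$

**Proposition 3.1.** *The map $\Lambda$ sends $U^{\otimes n}$ to $\mathcal S_\chi$ and intertwines $\Delta(Z)$ with $\operatorname{tr}\partial$. It vanishes on the lower components and is a bijection from $S^nU$ onto $\mathcal S_\chi$.*

*Proof.* Applied to $u(\theta_{11},\dots,\theta_{nn})$, the operator $\chi(\partial)$ gives the diagonal matrix with entries $\chi(Z_j)u=0$. The system is $K$-equivariant, so $\Lambda u\in\mathcal S_\chi$. The intertwining property follows on replacing $\theta$ by $\theta+tI$. Since $K$ contains the permutation matrices, $\Lambda\Omega=0$.

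We have $(\Lambda u)(tI)=u(t,\dots,t)$. For a basis $u_0,u_1$ of $U$ the products $u_0^{n-m}u_1^m$ are linearly independent, because $u_1/u_0$ is not constant. So $\Lambda$ is injective on $S^nU$.

It remains to show that $\dim\mathcal S_\chi\le n+1$. For a polynomial $Q$ on $V$, let $Q[\partial]$ be the scalar operator that multiplies $e^{\langle\theta,x\rangle}$ by $Q(x)$. An element $f\in\mathcal S_\chi$ is determined by the functional $\ell(Q)=Q[\partial]f(0)$. By invariance, $\ell$ is determined by its values on polynomials in the power sums $\tau_j=\operatorname{tr}x^j$. Moreover, $\ell$ vanishes on the ideal $\mathfrak a$ generated by the coordinates of $\chi(x)$.

As $\operatorname{tr}(x^j\chi(x))\in\mathfrak a$ for $j\ge0$, each $\tau_j$ is congruent modulo $\mathfrak a$ to an affine function of $\tau_1$. The elementary symmetric function of degree $n+1$ in the $n$ eigenvalues of $x$ is zero. So Newton's identities express $\tau_1^{n+1}$ through products of at most $n$ power sums. It follows that $\ell$ is determined by $\ell(\tau_1^j)$, $0\le j\le n$. ∎

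Let $\omega_m$ be the invariant probability measure on the orthogonal projections of rank $m$, and let $e_j$ be the $j$-th elementary symmetric polynomial. Put
$$
L_m(\theta)=\int e^{\langle\theta,P\rangle}\,\omega_m(dP),\qquad
J_j(\theta)=\int_Ke_j\bigl((g\theta g^*)_{11},\dots,(g\theta g^*)_{nn}\bigr)\,dg .
$$
Suppose that $Z$ has distinct eigenvalues $\lambda_0,\lambda_1$. Then $\Lambda$ sends the tensor product of $m$ eigenvectors $e^{\lambda_1t}$ and $n-m$ eigenvectors $e^{\lambda_0t}$ to $e^{\lambda_0\operatorname{tr}\theta}L_m((\lambda_1-\lambda_0)\theta)$. If $\chi(\lambda)=\lambda^2$, the $e_j$ form a basis of $S^nU$. We have proved the following theorem.

**Theorem 3.2.** *For every $n$ the space $\mathcal S_\chi$ has dimension $n+1$ and consists of entire functions. A basis is given by*

- *$L_m(\theta)$, $0\le m\le n$, if $\chi(\lambda)=\lambda^2-\lambda$;*
- *$e^{-i\operatorname{tr}\theta}L_m(2i\theta)$, $0\le m\le n$, if $\chi(\lambda)=\lambda^2+1$;*
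- *$J_j(\theta)$, $0\le j\le n$, if $\chi(\lambda)=\lambda^2$.*

*Remark 3.3.* (i) For $n=2$ these are the solutions of [6].

(ii) The three cases correspond to the Meixner, Meixner–Pollaczek and Laguerre cases of [13]. Without the averaging, the functions in $U^{\otimes n}$ are those that occur for the diagonal exponential families of Bar-Lev et al. [2].

### 3.2. Limit transitions

The following limit removes one tensor factor from the eigenvectors. We regard $L_m=L_m^{(n)}$ as a function on $\mathbb C^n$. In this subsection $n=1$ is allowed, and $L_0^{(0)}=1$.

**Proposition 3.4.** *Locally uniformly in $z\in\mathbb C^n$,*
$$
\lim_{T\to\infty}L_m^{(n)}\Bigl(z-TE_{11}+\frac\beta2(\log T)I\Bigr)
=\frac{\Gamma(n\beta/2)}{\Gamma((n-m)\beta/2)}\,L_m^{(n-1)}(z_2,\dots,z_n)
$$
*for $m<n$. For $m=n$ the limit is $0$.*

*Proof.* The left hand side is the limit of $T^{m\beta/2}\int e^{-TP_{11}}e^{\langle z,P\rangle}\omega_m(dP)$. The cases $m=0$ and $m=n$ are immediate. Otherwise $P_{11}$ has the beta law with parameters $m\beta/2$ and $(n-m)\beta/2$. So $T^{m\beta/2}\int e^{-TP_{11}}\omega_m(dP)$ tends to the stated constant.

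Every weak limit point of the normalised measures $e^{-TP_{11}}\omega_m$ is carried by $\{P_{11}=0\}$, which is the set of projections of rank $m$ and size $n-1$. It is invariant under the smaller unitary group, so it is the invariant measure on that set. The convergence is locally uniform in $z$ by equicontinuity. ∎

**Corollary 3.5.** *Let $F=\sum_mc_mL_m^{(n)}$ and $0\le l\le l'\le n$. There are constants $w_m>0$ such that $G=\sum_{m=l}^{l'}w_mc_mL_{m-l}^{(l'-l)}$ has the following properties.*

(i) *If $F\ge0$ on $\mathbb R^n$, then $G\ge0$ on $\mathbb R^{l'-l}$. In particular, taking $l=l'$, all $c_m\ge0$.*

(ii) *Let $D\subset\mathbb R^n$ be open and convex, with projection $D'$ on the last $l'-l$ coordinates. If $F$ has no zeros in $\mathbb R^n+iD$ and $c_l,\dots,c_{l'}$ are not all zero, then $G$ has no zeros in $\mathbb R^{l'-l}+iD'$.*

*Proof.* Proposition 3.4 removes the first variable and the last coefficient, and multiplies the other coefficients by positive numbers. The shift in it is real. So positivity is preserved, and by Hurwitz's theorem so is the absence of zeros, provided that some coefficient survives.

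The reflection $F(z)\mapsto e^{z_1+\dots+z_n}F(-z)$ reverses the order of the coefficients. Conjugating the previous step by it removes the first variable and the first coefficient. Apply the first step $n-l'$ times and the second step $l$ times. ∎

## 4. The case of real eigenvalues

Let $P_1,P_2,\dots$ be independent random projections with a common invariant law, that is, a mixture of the $\omega_m$. Let $R$ be an independent random non-negative integer. Bryc and Letac [6] introduced the ensembles
$$
X=P_1+\dots+P_R, \tag{4.1}
$$
with $R$ constant, Poisson or negative binomial. Their Laplace transforms are
$$
\Bigl(\sum_{m\ge0}q_mL_m\Bigr)^N,\qquad
\exp\sum_{m\ge1}q_m(L_m-1),\qquad
\Bigl(\frac{1-\sum_{m\ge1}q_mL_m}{1-\sum_{m\ge1}q_m}\Bigr)^{-p}.
$$
Here all $q_m\ge0$. In the first case $N$ is an integer and $\sum q_m=1$, and in the last case $\sum q_m<1$.

**Theorem 4.1.** *Every Meixner ensemble in the binomial, Poisson or negative binomial normal form is an ensemble (4.1), with $R$ constant, Poisson or negative binomial respectively.*

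*Proof.* In the binomial type, $f=\sum c_mL_m$ by Theorem 3.2. By Lemma 2.1, $L$ is entire and $f>0$ on $V$. So $c_m\ge0$ by Corollary 3.5(i), and $\sum c_m=f(0)=1$. It remains to prove that $N$ is an integer.

The function $f$ has exponential type on $\mathbb C^n$. If it had no zeros there, $\log f$ would be affine. Then $X_{11}$ would be constant, and by invariance so would $X$. Hence the zero set of $f$ in $\mathbb C^n$ is a hypersurface. It contains no hyperplane $z_j=z_k$, because $f(0)=1$. So it has a regular point with distinct coordinates, near which $f=h^\nu$ with $h$ holomorphic and $dh\ne0$.

By (2.3),
$$
\partial_j^2f+\frac\beta2\sum_{k\ne j}\frac{\partial_jf-\partial_kf}{z_j-z_k}=\partial_jf .
$$
If $\nu\ge2$, we divide by $h^{\nu-2}$ and restrict to $h=0$. This gives $\partial_jh=0$ for all $j$, a contradiction. So $\nu=1$. The identity $f\,dL=NL\,df$ now shows that the entire function $L$ vanishes to order $N$ along $h=0$. Hence $N$ is an integer.

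In the Poisson type, $\kappa=\sum c_mL_m$ near $0$, and hence on $V$ by Landau's theorem. The tilted variance of $\operatorname{tr}X$ is
$$
(\operatorname{tr}\partial)^2\kappa=\sum_m m^2c_mL_m\ge0 .
$$
So $c_m\ge0$ for $m\ge1$ by Corollary 3.5(i), and $c_0$ is fixed by $\kappa(0)=0$.

In the negative binomial type, again $f=\sum c_mL_m$. As long as $-tI\in\Theta$, we have $M(-tI)=\mu(t)I$ with $v(\mu(t))\ge0$ by (2.1). So $\mu(t)\notin(-p,0)$, and $\mu(0)>0$ gives $\mu(t)\ge0$. Thus $f(-tI)\ge1$ for $t\ge0$, and the whole ray lies in $\Theta$. It follows that $c_0=\lim_{t\to\infty} f(-tI)\ge1$.

Write $f=c_0(1-\sum_{m\ge1}q_mL_m)$ and put $\rho=\sum_{m\ge1}q_m\omega_m$. For large $T$ the binomial series of $f^{-p}$ converges absolutely near $-TI$. By uniqueness the law of $X$ is
$$
c_0^{-p}\sum_{j\ge0}\frac{(p)_j}{j!}\,\rho^{*j}.
$$
A sum of projections is a projection only if the summands are mutually orthogonal. For two or more independent invariant non-zero projections this has probability zero. So the probability that $X$ is a projection of rank $m\ge1$ equals $c_0^{-p}pq_m$. Hence $q_m\ge0$, and $\sum q_m=1-1/c_0<1$. ∎

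## 5. The case of imaginary eigenvalues

Let $X$ be in the hyperbolic normal form. By Theorem 3.2,
$$
L=f^{-p},\qquad f(\theta)=e^{-i\operatorname{tr}\theta}F(2i\theta),\qquad F=\sum_mc_mL_m .
$$
Put $D=\Theta\cap\mathbb R^n$. By Lemma 2.1, $F$ has no zeros in $\mathbb R^n+2iD$. We estimate the length $\ell$ of the interval $\{t\mid tE_{nn}\in\Theta\}$ in two ways.

**Proposition 5.1.** *If $X$ is not scalar, then $\ell>\pi$.*

*Proof.* For diagonal $\theta$ the mean $M(\theta)$ is diagonal, by invariance under the diagonal sign matrices. The last diagonal entry of (2.4) then reads
$$
\partial_n^2\kappa+\sum_{k<n}\mathbb E_\theta|X_{nk}|^2=p+\frac{(\partial_n\kappa)^2}{p}.
$$
The sum is positive. Otherwise invariance would give $w^*Xw'=0$ almost surely for every pair of orthogonal vectors $w,w'$, and $X$ would be scalar.

Hence $u(t)=f(tE_{nn})=e^{-\kappa(tE_{nn})/p}$ satisfies $u''+u>0$ on the interval. If the interval is $(t_0,t_0+\ell)$ with $\ell<\infty$, then $u$ vanishes at both ends. Therefore
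$$
0<\int_{t_0}^{t_0+\ell}(u''+u)\sin\frac{\pi(t-t_0)}\ell\,dt
=\Bigl(1-\frac{\pi^2}{\ell^2}\Bigr)\int_{t_0}^{t_0+\ell}u\,\sin\frac{\pi(t-t_0)}\ell\,dt ,
$$
and $\ell>\pi$. ∎

**Proposition 5.2.** *If at least two of the $c_m$ are non-zero, then $\ell\le\pi$.*

*Proof.* Let $c_l$ and $c_{l'}$ be consecutive non-zero coefficients. The function $G$ of Corollary 3.5 is $c'+c''e^w$, where $c'c''\ne0$ and $w$ is the sum of its variables. If $tE_{nn}\in\Theta$, then $G$ does not vanish for any $w\in\mathbb R+2it$. So $t$ avoids a coset of $\pi\mathbb Z$. ∎

To state the result we need the Bessel function
$$
\varphi(s)={}_0F_1\Bigl(-;\frac{\beta+1}2;-\frac{s^2}4\Bigr)=\prod_{k\ge1}\Bigl(1-\frac{s^2}{s_k^2}\Bigr),\qquad 0<s_1<s_2<\cdots .
$$
It is the characteristic function of one coordinate of a uniform point on the unit sphere of $\mathbb R^{\beta+1}$. For $n=2$ the traceless matrices form a space of dimension $\beta+1$, and $K$ acts transitively on its spheres. So
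$$
e^{-i(\theta_1+\theta_2)}L_1^{(2)}(2i\theta)=\varphi(\theta_1-\theta_2). \tag{5.1}
$$

**Theorem 5.3.** *For $n\ge3$ every Meixner ensemble of hyperbolic type is scalar. For $n=2$ and each $p>0$ there is exactly one non-scalar ensemble in the hyperbolic normal form. Its Laplace transform is $\varphi(\theta_1-\theta_2)^{-p}$, where $\theta_1,\theta_2$ are the eigenvalues of $\theta$.*

*Proof.* Let $X$ be non-scalar. By Propositions 5.1 and 5.2, exactly one $c_m$ is non-zero, and it equals $1$. Since $f(tI)=e^{i(2m-n)t}$ is real, $n=2m$.

Suppose that $m\ge2$. Corollary 3.5(ii) with $l=m-1$ and $l'=m+1$, together with (5.1), gives
$$
\varphi(\theta_{n-1}-\theta_n)\ne0\quad\text{for all }\theta\in D. \tag{5.2}
$$
Put $\theta(s)=\frac s2(E_{n-1,n-1}-E_{nn})$. Let $\delta(P)\in[0,1]$ be the difference of the eigenvalues of the last $2\times2$ principal block of $P$. Averaging over the unitary group of that block gives
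$$
f(\theta(s))=\int\varphi\bigl(s\,\delta(P)\bigr)\,\omega_m(dP).
$$
The continuous function $\delta$ vanishes when the range of $P$ contains the last two basis vectors. So $\delta<1$ with positive probability, and $f(\theta(s))>0$ for $0\le s\le s_1$. By Lemma 2.1, $\theta(s_1)\in D$, which contradicts (5.2). Hence $n=2$, and $f$ is given by (5.1).

For existence, let $\gamma_k$ be independent standard gamma variables of shape $p$. Let $W$ be an independent standard Gaussian vector in the space of traceless $2\times2$ matrices. Then $2\bigl(\sum_k\gamma_k/s_k^2\bigr)^{1/2}W$ has Laplace transform $\prod_k\bigl(1-(\theta_1-\theta_2)^2/s_k^2\bigr)^{-p}$. ∎

*Remark 5.4.* For $n=2$ the general solution, found in [6], is a linear combination of $\cos\operatorname{tr}\theta$, $\sin\operatorname{tr}\theta$ and $\varphi(\theta_1-\theta_2)$. Theorem 5.3 shows that a combination involving both $\varphi$ and a trigonometric term never comes from a probability measure.

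## 6. The case of a double eigenvalue

In the Gaussian type $\kappa$ is a polynomial by Theorem 3.2. By Marcinkiewicz's theorem [17], a law with polynomial cumulant function is Gaussian. Conversely, every invariant Gaussian $X$ satisfies (1.1), since $X-Y$ is independent of $X+Y$.

We turn to the gamma type, where
$$
L=f^{-p},\qquad f=\sum_{j=0}^rc_jJ_j,\qquad c_0=1,\quad c_r\ne0,\quad r\le n. \tag{6.1}
$$
We call $r$ the degree and $p$ the shape. A function of $\operatorname{tr}\theta$ is annihilated by $\partial^2$ only if it is affine. So $X$ is non-scalar precisely when $r\ge2$.

### 6.1. The Casimir operator and real zeros

Now $U^{\otimes n}$ is the space of polynomials of degree at most one in each $z_j$. Such a polynomial is *stable* if it has no zero with all $\operatorname{Im}z_j>0$. We use two known results, see [4].

- A symmetric $u\in U^{\otimes n}$ is stable if $u(t,\dots,t)$ has no zero with $\operatorname{Im}t>0$ (the Grace–Walsh–Szegő theorem).
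- If $u\in U^{\otimes n}$ is stable and $0\le\lambda\le1$, then $\lambda u+(1-\lambda)\sigma_{jk}u$ is stable (Borcea, Brändén and Liggett).

**Proposition 6.1.** *Let $f=\sum_{j\le r}c_jJ_j$ with real coefficients and $c_r\ne0$. If $f(tI)$ has only real zeros, then so has $t\mapsto f(\theta+tI)$ for every $\theta\in V$.*

*Proof.* We may take $\theta$ diagonal. Let $\pi_{jk}$ interchange $\theta_j$ and $\theta_k$. The Dunkl operators
$$
T_j=\partial_j+\frac\beta2\sum_{k\ne j}\frac{1-\pi_{jk}}{\theta_j-\theta_k}
$$
act on polynomials and commute [9]. Since $f$ is symmetric, (2.3) gives $T_j^2f=0$. Define the $U^{\otimes n}$-valued polynomial
$$
\Psi(\theta;z)=\prod_{j=1}^n(1+z_jT_j)\,f(\theta).
$$
Then $T_j\Psi=Z_j\Psi$ and $\pi_{jk}\Psi=\sigma_{jk}\Psi$. Since $\sum T_j=\sum\partial_j$, we also have
$$
\Psi(\theta;t,\dots,t)=e^{t\sum T_j}f(\theta)=f(\theta+tI). \tag{6.2}
$$

Fix $\theta$ and put $\psi(s)=\Psi(s\theta;\cdot)$. The identity $\sum\theta_jT_j=\sum\theta_j\partial_j+\frac\beta2\sum_{j<k}(1-\pi_{jk})$ gives
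$$
\psi'(s)=\Bigl(\sum_j\theta_jZ_j-\frac\beta{2s}\,\Omega\Bigr)\psi(s),\qquad s>0. \tag{6.3}
$$

Let $\mathcal K$ consist of $0$ and the stable elements of $U^{\otimes n}$. It is closed by Hurwitz's theorem. It contains $\psi(0)$, by (6.2) and the Grace–Walsh–Szegő theorem. For $\tau\ge0$ it is preserved by the real translation $\exp(\tau\sum\theta_jZ_j)$. It is also preserved by $\exp(-\tau(1-\sigma_{jk}))$, which is a convex combination of $1$ and $\sigma_{jk}$. By the Lie product formula, the solution operator $S_\varepsilon$ of (6.3) from $s=\varepsilon$ to $s=1$ preserves $\mathcal K$.

In the inner product for which the monomials are orthonormal, $\Omega\ge0$. So $\|S_\varepsilon\|\le\exp\|\sum\theta_jZ_j\|$ for all $\varepsilon\in(0,1)$. Since $\psi(1)=S_\varepsilon\psi(\varepsilon)$, it follows that
$$
\psi(1)=\lim_{\varepsilon\downarrow0}S_\varepsilon\psi(0)\in\mathcal K .
$$
The real polynomial $f(\theta+tI)$ has leading coefficient $c_r\binom nr\ne0$. By (6.2) it has no zeros in the upper half plane, so all its zeros are real. ∎

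The passage from $f$ to $\Psi$ is an instance of the correspondence between Dunkl operators and Knizhnik–Zamolodchikov equations, due to Cherednik [8] and Matsuo [18].

### 6.2. Hyperbolic polynomials and gamma ensembles

A real homogeneous polynomial $H$ on $\mathbb R^d$ is *hyperbolic* with respect to $e$ if $H(e)>0$ and $H(x+te)$ has only real zeros in $t$ for every $x$. We recall Gårding's results [11]. The component $\mathcal C$ of $e$ in $\{H>0\}$ is a convex cone, and it consists of the $x$ for which these zeros are negative. For $x\in\mathcal C$ and real $\xi$,
$$
H(x+t\xi)=H(x)\prod_k(1+t\lambda_k)\quad\text{with real }\lambda_k .
$$
The $\xi$ for which all $\lambda_k$ vanish form a subspace, independent of $x$, along which $H$ is constant.

The next lemma goes back to a conjecture in [20] and is due to Wei [22]. We give a short proof of the qualitative form that we need.

**Lemma 6.2.** *There is a number $p_0$, depending only on $d$, such that for $p\ge p_0$ we have $H(x)^{-p}=\int e^{-\langle x,y\rangle}\rho(dy)$ on $\mathcal C$ with a positive measure $\rho$.*

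*Proof.* After passing to a quotient, the quadratic form $|\xi|_x^2=\sum\lambda_k^2=-d^2\log H(x)(\xi,\xi)$ is positive definite, and $\overline{\mathcal C}$ contains no line. We have $|H(x+i\xi)|\ge H(x)(1+|\xi|_x^2)^{1/2}$. So for $p\ge d+1$ the integral
$$
q(y)=(2\pi)^{-d}\int e^{\langle y,x+i\xi\rangle}H(x+i\xi)^{-p}\,d\xi
$$
defines a real continuous function. By Cauchy's theorem it does not depend on $x\in\mathcal C$. If $\langle y,x\rangle<0$ for some $x\in\mathcal C$, then replacing $x$ by $Tx$ and letting $T\to\infty$ gives $q(y)=0$.

Let $y$ be interior to the dual cone. Then $\langle y,x\rangle-p\log H(x)$ attains a minimum on $\mathcal C$, and at the minimum $\langle y,\xi\rangle=p\sum\lambda_k$. Choose linear coordinates $\eta$ with $|\eta|^2=p|\xi|_x^2$. Then $q(y)$ is a positive multiple of
$$
\int\prod_k\Bigl(\frac{e^{i\lambda_k}}{1+i\lambda_k}\Bigr)^pd\eta .
$$
Since $|i\lambda-\log(1+i\lambda)+\lambda^2/2|\le|\lambda|^3/3$, the logarithm of the integrand differs from $-|\eta|^2/2$ by at most $|\eta|^3/(3\sqrt p)$. The modulus of the integrand is at most
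$$
(1+|\eta|^2/p)^{-p/2}\le\bigl(1+|\eta|^2/(d+1)\bigr)^{-(d+1)/2}.
$$
So the integral tends to $(2\pi)^{d/2}$ as $p\to\infty$, uniformly in $H$ and $y$. Hence $q\ge0$ for $p\ge p_0$, and Fourier inversion completes the proof. ∎

**Theorem 6.3.** *There is a number $p_0=p_0(n,\beta)$ such that for $p\ge p_0$ and $\alpha_1,\dots,\alpha_n\ge0$, not all zero,*
$$
L(\theta)=\Bigl(\int_K\prod_{j=1}^n\bigl(1-\alpha_j(g\theta g^*)_{jj}\bigr)\,dg\Bigr)^{-p}
$$
*is the Laplace transform of a Meixner ensemble of gamma type. Its degree is the number $r$ of non-zero $\alpha_j$.*

*Proof.* The integral is $f=\Lambda\bigl(\prod(1-\alpha_jz_j)\bigr)$. So $\partial^2f=0$ and $f(tI)=\prod(1-\alpha_jt)$. By Proposition 6.1, the polynomial $H(\theta,s)=s^rf(\theta/s)$ on $V\times\mathbb R$ is hyperbolic with respect to $(-I,0)$, where the case $s=0$ follows by continuity. The point $(0,1)$ lies in its cone, because $H(-tI,1)=\prod(1+\alpha_jt)$.

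Apply Lemma 6.2 and put $s=1$. Then $f^{-p}$ is the Laplace transform of a probability measure near $0$. The measure is invariant by uniqueness, and it satisfies (1.1) by Proposition 2.2. ∎

Some restriction on $p$ is necessary. The last step of the next proof is the usual argument for Gindikin's condition on a Lorentz cone, cf. [10, Ch. VII].

**Theorem 6.4.** *A Meixner ensemble of gamma type and degree $r\ge2$ has shape*
$$
p\ge\frac{\beta n(n-1)}{4(r-1)}\ge\frac{\beta n}4 .
$$

*Proof.* Put $J=J_r$. By Proposition 6.1 it is hyperbolic with respect to $I$. Let $\mathcal C$ be its cone.

*Reduction to $J$.* By (2.1), $\mathbb E_\theta(X-M)^2=M^2/p$. If $M(\theta)w=0$ for some $w\ne0$, then $Xw=0$ almost surely, and $X=0$ by invariance. So $M(\theta)$ is invertible on $\Theta$, and hence positive definite.

For positive definite $x$, the function $f(-tx)$ therefore increases in $t$, and the ray $-tx$, $t\ge0$, stays in $\Theta$. As $T\to\infty$,
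$$
L(-Tx)/L(-TI)\to\bigl(J(x)/J(I)\bigr)^{-p}.
$$
Apply the continuity theorem, and then Lemma 2.1 to $J(I-\theta)/J(I)$. We find that $J^{-p}$ is a Laplace transform on $\mathcal C$.

*Choice of a boundary point.* We claim that there is a diagonal $x\in\partial\mathcal C$ such that $\gamma=\sum_j\partial_jJ(x)>0$ and the numbers $\partial_jJ(x)$ are distinct.

Put $y(u)=J(I-uE_{11})$. By (2.3) and Euler's identity,
$$
uy''+\frac\beta2\bigl((n-u)y'+ry\bigr)=0 .
$$
So $y$ is a multiple of the Laguerre polynomial of degree $r$ and parameter $n\beta/2-1$ in the variable $\beta u/2$. It has simple zeros $0<u_1<\dots<u_r$. The equation at $u=0$ gives $\sum1/u_k=r/n$, and hence $u_1<n$.

At the point $x_0=I-u_1E_{11}\in\partial\mathcal C$ we find
$$
\partial_1J=-y'(u_1)>0,\qquad \partial_jJ=\frac{u_1-1}{n-1}\,\partial_1J\quad(j>1).
$$
So $\sum_j\partial_jJ>0$ and $\partial_1J\ne\partial_jJ$ for $j>1$ at $x_0$. In particular $0$ is a simple zero of $J(x_0+tI)$, and it is the largest zero. Near $x_0$ the zeros of $J$ in $\mathbb R^n$ therefore form a connected analytic hypersurface $\mathcal Z\subset\partial\mathcal C$. It suffices to show that $(\partial_j-\partial_k)J$ does not vanish identically on $\mathcal Z$ for $2\le j<k\le n$.

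Suppose that it does for some such pair, so that $n\ge3$. Let $h$ be the unique irreducible factor of $J|_{\mathbb C^n}$ that vanishes at $x_0$. As $\mathcal Z$ is Zariski dense in $\{h=0\}$, the polynomial $h$ divides $(\partial_j-\partial_k)h$. The latter has lower degree, so it is zero.

By uniqueness, permutations of the last $n-1$ coordinates preserve $h$ up to a scalar. So $h$ is a homogeneous polynomial in $\theta_1$ and $\operatorname{tr}\theta$, and it is linear because it is irreducible. Since $\operatorname{tr}x_0\ne0$, we may take $h=\theta_1-\lambda\operatorname{tr}\theta$. By symmetry $r=n$, and $J$ is a multiple of $\prod_j(\theta_j-\lambda\operatorname{tr}\theta)$. But then $y$ has at most two distinct zeros, a contradiction. This proves the claim. By the symmetry of $J$, the entries of $x$ are distinct as well.

*Localisation at $x$.* Let $\xi$ range over the matrices with zero diagonal, a space of dimension $d_0=\beta n(n-1)/2$. By (2.2), $J(x+\xi)=-Q(\xi)+O(|\xi|^3)$ with a non-degenerate quadratic form $Q$. By homogeneity,
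$$
T^{1-r}J\bigl(Tux+\sqrt T\,\xi+sI\bigr)\to u^{r-2}\bigl(\gamma us-Q(\xi)\bigr)\qquad(T\to\infty),
$$
uniformly for $(u,s,\xi)$ in a small ball around $(1,1,0)$. For large $T$ these arguments of $J$ lie in $\mathcal C$, since $J$ is positive on them and $Tx+I\in\mathcal C$. By the continuity theorem,
$$
\Phi(u,s,\xi)=u^{-p(r-2)}\bigl(us-Q(\xi)/\gamma\bigr)^{-p}
$$
is the Laplace transform of a positive measure $\rho$. Convexity of $\log\Phi$ shows that $Q$ is positive definite. So we can choose coordinates in which $Q(\xi)/\gamma=|\xi|^2$.

Put $\delta=d_0/2-p(r-1)$. A Gaussian and a gamma integral give
$$
\int_0^\infty\!\!\int_{\mathbb R^{d_0}}e^{-st-\langle\xi,\eta\rangle-u|\eta|^2/4t}\,t^{p-1-d_0/2}\,d\eta\,dt
=(4\pi)^{d_0/2}\Gamma(p)\,u^{-\delta}\Phi(u,s,\xi).
$$
Let $w$ be the variable dual to $u$. The left hand side is the transform of a non-zero measure carried by the graph $w=|\eta|^2/4t$. If $\delta>0$, the right hand side is a multiple of the transform of the convolution of $\rho$ with $w^{\delta-1}dw$ on the positive $w$-axis. That convolution gives no mass to a graph over $(t,\eta)$. Hence $\delta\le0$. ∎

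*Remark 6.5.* (i) For $r=2$ the transform (6.1) is a negative power of a quadratic polynomial. Such transforms are described completely by Letac and Wesołowski [15], see also [6].

(ii) The polynomials of Theorem 6.3 contain an open subset of the $n$-dimensional space of coefficients in (6.1), but they are not the only admissible ones. If $f$ is one of them and $0<\varepsilon<1$, the binomial series shows that $(f-\varepsilon)/(1-\varepsilon)$ is also admissible for $p\ge p_0$. For $r\ge3$ its restriction to the line $\mathbb RI$ can have non-real zeros. We do not know the exact set of admissible $(c_1,\dots,c_r,p)$ for $r\ge3$.

## 7. Classification and large matrices

Combining Proposition 2.2 with §§4–6 gives the main result.

**Theorem 7.1.** *Let $X$ be a non-scalar Meixner ensemble of size $n\ge2$ over $\mathbb R$, $\mathbb C$ or $\mathbb H$. After a change $X\mapsto\alpha X+\gamma I$, one of the following holds.*

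(i) *$X$ is a sum (4.1) of a constant, Poisson or negative binomial number of independent invariant projections with a common law.*

(ii) *$X$ is Gaussian.*

(iii) *$n=2$ and $L(\theta)=\varphi(\theta_1-\theta_2)^{-p}$ with $p>0$.*

(iv) *$L=\bigl(1+\sum_{j=1}^rc_jJ_j\bigr)^{-p}$ with $2\le r\le n$, $c_r\ne0$ and $p\ge\beta n(n-1)/(4(r-1))$.*

*All ensembles in* (i)–(iii) *are Meixner ensembles. Case* (iv) *occurs for every $r$ with $2\le r\le n$ and every $p\ge p_0(n,\beta)$.*

**Corollary 7.2.** *Up to affine changes, the non-scalar infinitely divisible Meixner ensembles are exactly the non-scalar Gaussian, Poisson and negative binomial ensembles, together with the ensembles of Theorem 7.1*(iii) *when $n=2$.*

*Proof.* Each listed family is closed under positive powers of $L$. A binomial ensemble is bounded and non-constant, so it is not infinitely divisible. The $k$-th convolution root of a gamma ensemble would be a gamma ensemble of the same degree and of shape $p/k$. For large $k$ this contradicts Theorem 6.4. ∎

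Finally we let $n$ grow. Normalise $X$ by $\mathbb EX=0$ and $\mathbb EX^2=I$, so that $v(m)=am^2+bm+1$. The same constants parametrise the free Meixner laws [5]. The range $a>0$ corresponds to the free negative binomial, free gamma and pure free Meixner laws.

**Corollary 7.3.** *For $a>0$ and $b\in\mathbb R$ there is an $\varepsilon>0$ with the following property. Every normalised Meixner ensemble with these constants and of size $n>\max(2,4/(a\beta))$ satisfies*
$$
\operatorname{Var}\bigl(n^{-1}\operatorname{tr}X\bigr)\ge\varepsilon .
$$

*Proof.* Put $p=1/a$. If $b^2\le4a$, then $X$ is scalar by Theorems 5.3 and 6.4, and the variance is $1$.

If $b^2>4a$, then $X=\pm(X'-m_0I)/(m_0+m_0^2/p)^{1/2}$, where $X'$ is a negative binomial ensemble with mean $m_0I$. The number $m_0>0$ is determined by $m_0+m_0^2/p=1/(b^2-4a)$.

Let $f$ belong to $X'$ and put $u(t)=f(tI)$. By Theorem 4.1, $u''(0)\le0$. Hence
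$$
\operatorname{Var}(\operatorname{tr}X')=-pu''(0)+pu'(0)^2\ge n^2m_0^2/p .
$$
So $\varepsilon=m_0/(p+m_0)$ has the required property. ∎

*Remark 7.4.* (i) For fixed $a>0$ and $b$, even the first moment of the empirical eigenvalue distribution does not converge in mean square to a constant. In this sense the free Meixner laws with $a>0$ have no Meixner matrix model.

(ii) For $a<0$, Theorem 4.1 shows that Meixner ensembles exist only if $-1/a$ is an integer. For these values and for $a=0$ the familiar models are available. Sums of a fixed number of projections, sums of a Poisson number of rank one projections, and Gaussian matrices lead to the free binomial, free Poisson and semicircle laws, cf. [21].
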